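\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\tok}{\mathsf{tok}}
\newcommand{\send}{\mathsf{send}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\more}{\mathsf{more}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\always}{\mathsf{G}\,}
\newcommand{\eventually}{\mathsf{F}\,}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\ans}[1]{\langle #1\rangle}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\LTLX}{LTL\textbackslash X}

\begin{document}

\title{A Simple Undecidability Proof for Parameterized Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

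\begin{abstract}
We consider the synthesis of identical processes in a token ring from
specifications in \LTLX. Jacobs and Bloem showed that realizability is
undecidable, both for rings of any fixed size $n\geq 2$ and for rings of
parametric size. We give a short, direct proof of both statements. The
environment sends two counter values to a process, the process answers with
a set of control states, and an explicit formula requires the answers to
form an invariant of a two-counter machine. The same formula serves for all
ring sizes. The proof needs no earlier result on distributed synthesis, no
elimination of the next operator, and no cutoff theorem.
\end{abstract}

\maketitle

\section{Introduction}

Parameterized synthesis asks for one process whose copies satisfy a temporal
specification, however many copies there are. For instance, the specification
\[
\forall i\neq j.\quad \always\eventually g_i \;\land\; \always\neg(g_i\land g_j)
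\]
says that the processes use a resource repeatedly, but never together. In a
fairly scheduled token ring, it is met by a process that raises $g_i$ exactly
when it holds the token and always offers the token to its neighbor.

Jacobs and Bloem~\cite{JB14} proved that the existence of such a process is
undecidable in general. They start from the construction of Pnueli and
Rosner~\cite{PR90}, which forces two synchronous processes to print the
computation of a Turing machine. This takes an LTL description of
configurations and their successors, and a lemma that the processes must
print them in order. They then simulate synchronous steps by token cycles,
restricting when inputs and outputs may change and translating away the next
operator. Finally, they pass from fixed to parametric size by the cutoff
theorem of Emerson and Namjoshi~\cite{EN03}.

In this paper, the processes print no computation. A process is told two
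numbers and says in which control states a two-counter machine may have these
counter values. To check the answers, it suffices to compare two processes
whose numbers are equal or differ by one. The token provides exactly this
comparison. Suppose that each of two processes gets a pulse whenever it holds
the token, until the pulses stop for good. If they stop while the first
process holds the token, the two counts are equal. If they stop while the
second holds it, the first is ahead by one. Either case is described by a
single until formula.

As a result, the specification can be written out in full, with one
implication per machine instruction. The only theorem that we import is
Minsky's simulation of Turing machines by two-counter machines.

\subsubsection*{Related Work.}
The theorem and the use of the token as a clock are due to Jacobs and Bloem.
The later accounts known to us~\cite{BJK14,Kha18} also derive the theorem
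from that of Pnueli and Rosner. Schewe~\cite{Sch14} simplifies and sharpens
the synchronous result, and Schewe and Finkbeiner~\cite{SF06} prove
undecidability for asynchronous architectures. Either result would still have
to be transferred to identical processes in rings of all sizes.

Letting the environment put related questions to two isolated players is a
known technique. Janin~\cite{Jan07} uses it with tilings, Berwanger and van
den Bogaard~\cite{BB15} with rows of dominoes, and Yin~\cite{Yin26} with Thue
systems. Lemma~\ref{lem:inv} follows the pattern of the last two papers:
equal questions identify the answers of the players, and neighboring
questions make the answers closed under a step. Bollig et
al.~\cite{BBF26} use two-counter machines for synthesis over lossy links,
storing the counters in the uncertainty about lost messages. Our contribution
is the encoding by pulses and token position, which makes the technique work
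directly in token rings and in \LTLX.

\section{Preliminaries}

We write \LTLX\ for linear temporal logic without the next operator. The set
$\bbN$ includes $0$, and positions of a run are numbered from $0$.

\subsection{Token Rings}
We use the model of~\cite[Sections 2.1 and 4.2]{JB14}.

\subsubsection*{Implementations.}
A process has finitely many Boolean inputs from the environment and finitely
many Boolean outputs. Among the outputs are $\tok$ (it holds the token) and
$\send$ (it offers the token), where $\send$ implies $\tok$. An
\emph{implementation} is a transition system whose states are labeled with
outputs. It has an initial state with the token and one without. When the
process moves, its next state is determined by its state, its inputs, and the
kind of step: sending, receiving, or internal. An implementation is
\emph{finite} if it has finitely many states.

\subsubsection*{Runs.}
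The ring of size $n$ consists of processes $1,\dots,n$, with indices taken
modulo $n$. The variables of process $k$ carry the index $k$. Initially, only
process $1$ holds the token. In each step, the environment chooses all inputs
and schedules a process $k$. If $\send_{k-1}$ holds, then $k-1$ makes a
sending step, $k$ makes a receiving step, and the token moves to $k$.
Otherwise $k$ makes an internal step and the token stays. No other process
moves.

Position $t$ of a run shows the outputs of the $t$-th global state and the
inputs of the step leaving it. A run is \emph{fair} if it schedules every
process infinitely often. An implementation \emph{ensures fair token passing}
if, on fair runs, the token keeps moving forever.

\subsection{Synthesis Problems}
The \emph{isomorphic realizability problem} for size $n$ asks, given the
inputs and outputs of a process and an \LTLX\ formula, for an implementation
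whose $n$ copies satisfy the formula on all runs. The \emph{parameterized
realizability problem} asks for one implementation that satisfies an indexed
formula in rings of every size. As in~\cite{JB14}, we consider the types
\[
\text{b) } \forall i.\ \varphi(i,i+1),\qquad
\text{c) } \forall i\neq j.\ \varphi(i,j),\qquad
\text{d) } \forall i\neq j.\ \varphi(i,i+1,j),
\]
where $\varphi$ is in \LTLX\ and uses only variables with the listed indices.

\subsection{Counter Machines}
A \emph{two-counter machine} $M$ has counters $x,y$, a finite set $Q$ of
control states containing $\init$ and $\err$, and finitely many instructions.
Its configurations are the pairs $(q,v)$ with $q\in Q$ and
$v=(v_x,v_y)\in\bbN^2$. With $e_c$ the unit vector of counter $c\in\{x,y\}$,
the instructions allow the following steps:
\[
\begin{array}{lll}
(p,\inc_c,q): & (p,v)\to(q,v+e_c) & \text{for all } v,\\
(p,\dec_c,q): & (p,v+e_c)\to(q,v) & \text{for all } v,\\
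(p,\zero_c,q): & (p,v)\to(q,v) & \text{for all $v$ with } v_c=0.
\end{array}
\]
Let $R_M$ be the set of configurations reachable from $(\init,\mathbf 0)$.
Call $M$ \emph{safe} if $\err$ does not occur in $R_M$, and \emph{bounded} if
$R_M$ is finite.

\begin{thm}[{\cite[Chapter 14]{Min67}}]\label{thm:minsky}
From a deterministic Turing machine $N$ and a word $w$ one can compute a
deterministic two-counter machine with the following property. Its run from
$(\init,\mathbf 0)$ stops in $\err$ if $N$ rejects $w$, and stops without
visiting $\err$ if $N$ accepts $w$.
\end{thm}

The classical diagonal argument for recursive inseparability gives the form
that we need.

\begin{cor}\label{cor:sep}
No algorithm terminates on all two-counter machines, answers yes on those
that are safe and bounded, and answers no on those that are not safe.
\end{cor}

\begin{proof}
Given such an algorithm, define a Turing machine $N$ as follows. On the code
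$w$ of a Turing machine $N'$, it runs the algorithm on the counter machine
that Theorem~\ref{thm:minsky} yields for $N'$ and $w$. It rejects on yes and
accepts on no. Then $N$ halts on its own code, and accepts it if and only if
it rejects it.
\end{proof}

\section{Invariants in Token Rings}

In this section, we define a formula $\varphi_M(i,j)$ for a two-counter
machine $M$, show that it is realizable exactly when $M$ is safe, and deduce
undecidability.

\subsection{Definition}

\subsubsection*{Questions and Answers.}
A process has the inputs $x$ and $y$. Besides $\tok$ and $\send$, it has one
output $q$ for every $q\in Q$, and any number of these may be true at once.
We read
\[
\ans{q}_k \;:=\; \eventually\always q_k
\]
as ``process $k$ answers $q$''. For two indices $i,j$, a counter $c$, and
$k\in\{i,j\}$, let
\[
\cut_c^k \;:=\;
\bigl((c_i\leftrightarrow\tok_i)\land(c_j\leftrightarrow\tok_j)\bigr)
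\until
\bigl(\tok_k\land\always(\neg c_i\land\neg c_j)\bigr).
\]
Thus input $c$ accompanies the token at $i$ and $j$, and is switched off for
good at a position where $k$ holds the token. We call this position a
\emph{cut}. Put
\[
\same := \cut_x^i\land\cut_y^i,\qquad
\more_x := \cut_x^j\land\cut_y^i,\qquad
\more_y := \cut_x^i\land\cut_y^j .
\]

\subsubsection*{The Specification.}
Let $\psi(i,j)$ be the conjunction of the following clauses, taken over all
control states and instructions of $M$:
\begin{align}
\same &\;\to\; (\ans{q}_i\leftrightarrow\ans{q}_j)
  && \text{for } q\in Q, \label{c:same}\\
\always(\neg x_i\land\neg y_i) &\;\to\; \ans{\init}_i, \label{c:init}\\
\more_c\land\ans{p}_j &\;\to\; \ans{q}_i
  && \text{for } (p,\inc_c,q), \label{c:inc}\\
\more_c\land\ans{p}_i &\;\to\; \ans{q}_j
  && \text{for } (p,\dec_c,q), \label{c:dec}\\
(\always\neg c_i)\land\ans{p}_i &\;\to\; \ans{q}_i
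  && \text{for } (p,\zero_c,q), \label{c:zero}\\
&\neg\ans{\err}_i. \label{c:err}
\end{align}
We impose these clauses when $i$ starts with the token and $j$ does not, and
we require that the token is always on offer:
\[
\varphi_M(i,j) \;:=\; \always(\tok_i\to\send_i)\;\land\;
\bigl((\tok_i\land\neg\tok_j)\to\psi(i,j)\bigr).
\]

\begin{exa}
Let $n=2$, $i=1$, and $j=2$, and consider the run below, in which all later
inputs are false.
\[
\begin{array}{l|cccccc}
\text{position}     & 0 & 1 & 2 & 3 & 4 & \cdots\\ \hline
\text{token at}     & 1 & 2 & 1 & 2 & 1 & \cdots\\
\text{true inputs}  & x_1,y_1 & x_2,y_2 & x_1 & - & - & \cdots
\end{array}
\]
Input $y$ is cut at position $2$ and input $x$ at position $3$, so $\more_x$
holds. Counting pulses, process $1$ is asked about the vector $(2,1)$ and
process $2$ about $(1,1)$.
\end{exa}

\subsection{Reduction of Safety to Realizability}

If $M$ is safe, a process only has to count its pulses and answer truthfully.

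\begin{lem}\label{lem:impl}
If $M$ is safe, then some implementation ensures fair token passing and
satisfies $\varphi_M(i,j)$ on all runs, for all ring sizes and all $i,j$. If
$M$ is also bounded, the implementation can be chosen finite.
\end{lem}

\begin{proof}
A state consists of a token bit and a vector $v\in\bbN^2$, initially
$\mathbf 0$. A sending step adds $e_c$ to $v$ for each true input $c$. Other
steps leave $v$ unchanged. The outputs $\tok$ and $\send$ both equal the token
bit, and output $q$ is true exactly when $(q,v)\in R_M$. This gives
$\always(\tok_i\to\send_i)$, and hence fair token passing. It remains to
check $\psi(i,j)$ for $i=1$ and $j\neq 1$.

Clause~\eqref{c:err} holds because $M$ is safe. If input $c$ of a process is
never true, then its $v_c$ stays $0$. This gives \eqref{c:init} and
\eqref{c:zero}, since $R_M$ contains $(\init,\mathbf 0)$ and is closed under
zero tests.

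Now suppose that $\cut_c^k$ holds. Then $1$ and $j$ increment counter $c$ in
each of their sending steps before the cut, and never from the cut on. They
send alternately, beginning with $1$. So their final values of $c$ are equal
if $k=1$, and the value of process $1$ is larger by one if $k=j$. Hence the
vectors of $1$ and $j$ settle on a common value $v$ under $\same$, and on
values $v+e_c$ and $v$ under $\more_c$. A process whose vector settles on $u$
answers $q$ exactly when $(q,u)\in R_M$. This gives \eqref{c:same}, and also
\eqref{c:inc} and \eqref{c:dec}, since $R_M$ is closed under increments and
decrements.

If $M$ is bounded, choose $B$ above all counter values in $R_M$, and stop
incrementing a counter once it reaches $B$. This changes no output and leaves
finitely many states.
\end{proof}

Conversely, the answers of any solution form an invariant that excludes
$\err$.

\begin{lem}\label{lem:inv}
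Consider a ring of size $n\geq2$ whose processes have arbitrary, possibly
different, implementations. If all fair runs satisfy $\varphi_M(k,k+1)$ for
all $k$, then $M$ is safe.
\end{lem}

\begin{proof}
For $u,v\in\bbN^2$, let $\rho(u,v)$ be the run with the periodic schedule
$2,\dots,n,1$ and the following inputs. For each counter $c$, input $c_1$ is
true at the positions $rn$ with $0\leq r<u_c$, and input $c_2$ at the
positions $rn+1$ with $0\leq r<v_c$. All other input values are false.

This run is fair, so it satisfies $\psi(1,2)$, and the holder of the token
always offers it. By induction, the token moves in every step, and process $k$
holds it exactly at the positions $rn+k-1$. The times and kinds of all steps
are therefore the same in all runs $\rho(u,v)$. It follows that the states of
process $1$ depend only on $u$, and those of process $2$ only on $v$. So we
may define
\[
S_1=\{(q,u)\mid \rho(u,v)\models\ans{q}_1\},\qquad
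S_2=\{(q,v)\mid \rho(u,v)\models\ans{q}_2\},
\]
where the choice of the other vector does not matter.

If $u_c=v_c$, then $\rho(u,v)$ satisfies $\cut_c^1$ with the cut at position
$v_cn$. If $u_c=v_c+1$, it satisfies $\cut_c^2$ with the cut at $v_cn+1$. Thus
$\rho(v,v)\models\same$ and $\rho(v+e_c,v)\models\more_c$ for all $v$. The
clauses now say the following.
\begin{itemize}
\item By \eqref{c:same} on $\rho(v,v)$, the sets $S_1$ and $S_2$ are the same
  set $S$.
\item By \eqref{c:init} on $\rho(\mathbf 0,\mathbf 0)$, we have
  $(\init,\mathbf 0)\in S$.
\item By \eqref{c:inc} and \eqref{c:dec} on $\rho(v+e_c,v)$, and by
  \eqref{c:zero} on $\rho(v,v)$ with $v_c=0$, the set $S$ is closed under the
  steps of $M$.
\item By \eqref{c:err} on $\rho(v,v)$, the state $\err$ does not occur in $S$.
\end{itemize}
Hence $R_M\subseteq S$, and $M$ is safe.
\end{proof}

\subsection{Undecidability}

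The two lemmas yield both undecidability theorems
of~\cite[Section 3.3]{JB14}.

\begin{thm}
The following problems are undecidable for token rings and specifications in
\LTLX:
\begin{enumerate}
\item[(i)] isomorphic realizability, for each fixed size $n\geq2$;
\item[(ii)] parameterized realizability, for each of the types b), c), and d).
\end{enumerate}
This remains true under any combination of the following conventions:
implementations must be finite, implementations must ensure fair token
passing, and only fair runs are considered.
\end{thm}

\begin{proof}
Given $M$, use $\bigwedge_{k=1}^n\varphi_M(k,k+1)$ for size $n$, use
$\forall i.\ \varphi_M(i,i+1)$ for type b), and use
$\forall i\neq j.\ \varphi_M(i,j)$ for types c) and d). If $M$ is safe and
bounded, Lemma~\ref{lem:impl} realizes each of these specifications under
every convention. If $M$ is not safe, none is realizable under any
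convention, by Lemma~\ref{lem:inv} applied to size $n$ in (i) and to size $2$
in (ii). A decision procedure for any of the problems would therefore
contradict Corollary~\ref{cor:sep}.
\end{proof}

\section{Conclusions}

We have derived the undecidability of isomorphic and parameterized
realizability in token rings from one explicit formula. Asking for an
invariant removes the need to describe a computation over time, and the
position of the token supplies the difference by one that increments and
decrements require. Since the truthful process is correct in every ring,
while any single ring with at least two processes yields an invariant, the
fixed and the parametric problem have the same proof.

\end{document}
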